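\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\hat{\widehat}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\pr{\mathrm{pr}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\expit{\mathrm{expit}}
\def\bn{\bm{n}}
\def\bbeta{\bm{\beta}}
\def\bmu{\bm{\mu}}
\def\hbmu{\hat{\bm{\mu}}}
\def\hmu{\hat\mu}
\def\hpi{\hat\pi}
\def\hm{\hat m}
\def\hbm{\hat{\bm m}}
\def\bY{\bm{Y}}
\def\bff{\bm{f}}
\def\lpi{\underline{\pi}}
\allowdisplaybreaks

\title{\bf Exact bias elimination in g-computation: bounded estimators with minimax excess variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
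\maketitle

\begin{abstract}
G-computation estimators of treatment-specific means stay within the range of the outcome, but they are biased. Zhang, Liu and Chu reduced the bias to $O(n^{-3/2})$ for a fixed number $p$ of covariates while keeping the estimators bounded. Leave-one-out and cross-fitted estimators can be exactly unbiased, but they are not bounded. We show that no compromise is needed. For any prediction rule and all $n$ and $p$, we construct a bounded estimator that is exactly unbiased whenever the arm is nonempty, together with an exactly unbiased estimator of its covariance matrix. With a consistently fitted working model, it has the influence function of g-computation. For outcomes in $[0,1]$, one choice of rule gives a covariance matrix that exceeds that of every oracle logistic adjustment by at most $Cp\log(en/p)/n^2$. This holds for all contrasts at once, without any condition on the covariates or the outcome regression. No estimator, even a biased and unbounded one, has a remainder of smaller order. Under a correctly specified model, the efficiency bound is uniformly attainable if and only if $p=o(n)$.
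\end{abstract}

\section{Introduction}

Covariate adjustment in randomized controlled trials (RCTs) is often carried out by g-computation: a generalized linear model (GLM) is fitted, and its predictions under each arm are averaged over all participants. The estimator is consistent under misspecification. It is also \emph{bounded}, meaning that it lies in the range of the outcome, which matters when risks are converted into risk ratios or odds ratios. In small trials, however, it is biased, its variance is underestimated, and the maximum likelihood estimator (MLE) may not exist \citep{alene}.

\citet{zlc} derived the $n^{-1}$ bias of g-computation with the MLE and with Firth correction. Their Theorems 2 and 3 remove this term using generalized Oaxaca-Blinder (gOB) estimators \citep{guo}, so that boundedness is retained. The remaining bias is $O(n^{-3/2})$, for fixed dimension $p$ and under the regularity conditions of $M$-estimation.

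A second line of work removes bias by giving up boundedness. Exactly unbiased adjustments use sample splitting or leave-one-out fits \citep{aronow,wu,lushi,abadie}, or explicit corrections for linear models \citep{chang}. For linear working models, valid inference extends to $p=o(n)$ \citep{luyang,zhao24}. For GLMs, \citet{zhao26} recently proposed jackknifed score equations. Their estimator is unbiased under Bernoulli randomization, and their limit theory uses bounded covariates and conditions on the Gram matrix and the link. These estimators add a residual correction that can leave the range of the outcome. Conversely, the empirical likelihood method of \citet{lou} respects shape constraints, and its guarantees are asymptotic. The tension is an old one: unbiased estimators that preserve the range often fail to exist \citep{hoeffding}.

In this article we obtain both properties and determine their cost. The construction works with any prediction rule. It is bounded and exactly unbiased (Theorem~\ref{thm:exact}), has an exactly unbiased covariance estimator (Theorem~\ref{thm:var}), and reproduces the limit distribution of g-computation (Theorem~\ref{thm:asym}). Our main result (Theorem~\ref{thm:upper}) gives a rule for which
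\[
\Cov(\hbmu\mid\text{arm sizes})\ \preceq\ \frac{V_{\bbeta}}{n}+C\,\frac{p\log(en/p)}{n^2}\,\mathrm{Id}\qquad\text{for every }\bbeta,
\]
where $V_{\bbeta}/n$ is the covariance matrix of the oracle adjustment with logistic coefficients $\bbeta$. The inequality holds for all $p\le n$ and all distributions with outcomes in $[0,1]$. Theorem~\ref{thm:lower} shows that the remainder has the smallest possible order among all estimators. Unbiasedness and boundedness therefore cost nothing in the minimax rate.

Several ingredients have precedents. Unbiased estimation from successive draws goes back to \citet{raj} and \citet{murthy}, and online fitting of nuisance functions to \citet{vdl}. Predictable truncation keeps a martingale nonnegative in \citet{wsr}. Choosing the adjustment to minimize variance is due to \citet{rubin}, and asymptotic no-harm guarantees for nonlinear models appear in \citet{cohen} and \citet{bannick}. For adaptive allocation, variance has been linked to online regret by \citet{chen}, and second-order lower bounds were proved by \citet{li}. Our optimal rule combines the multiplicative update of \citet{cms} with the idea of \citet{chernov} that each expert may carry its own loss. The sparse alternatives in our lower bound resemble those of \citet{rst} for regression.

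Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:method} presents the estimator and its inference, Section~\ref{sec:opt} establishes the minimax rate, and Section~\ref{sec:disc} discusses limitations. Proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

Participant $i$ has covariates $W_i$ and potential outcomes $\bY_i=(Y_i(1),\dots,Y_i(k))^\top$, where $k\ge2$. The vectors $O_i=(W_i,\bY_i)$ are i.i.d. The outcomes have finite variance and take values in a known closed interval $\mathcal Y$ with endpoints $y_-<y_+$, possibly infinite. We observe $D_i=(W_i,A_i,Y_i)$ with $Y_i=Y_i(A_i)$, and the target is $\bmu=(\mu_1,\dots,\mu_k)^\top=\E\bY$.

The assignment vector $(A_1,\dots,A_n)$ is exchangeable and independent of the $O_i$. This covers simple and complete randomization. Any other design that ignores the $O_i$ is covered after the participants are put in random order.

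Write $I_{i,a}=I(A_i=a)$, $n_a=\sum_iI_{i,a}$, $\bn=(n_1,\dots,n_k)$ and $\hpi_a=n_a/n$. Let $\bar Y_a$ and $s_a^2$ be the sample mean and variance in arm $a$, and let $\bar Y(a)=n^{-1}\sum_iY_i(a)$. For symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive semidefinite.

\subsection{G-computation in RCTs}

The working model for arm $a$ is $m(X_{|a}^\top\bbeta_a)$. Here $m$ is a continuous nondecreasing inverse link, and $X_{|a}\in\R^p$ is a known function of $W$. A stratified model leaves $\bbeta_1,\dots,\bbeta_k$ free, and a pooled model makes them equal. We write $\bm m_{\bbeta}$ for the vector of the $k$ working functions.

For fixed functions $\bff=(f_1,\dots,f_k)$, the \emph{oracle adjustment} is
\begin{equation}\label{eq:oracle}
\frac1{n_a}\sum_{i=1}^nI_{i,a}\{Y_i-f_a(W_i)\}+\frac1n\sum_{i=1}^nf_a(W_i),\qquad a=1,\dots,k.
\end{equation}
Given $\bn$, it is unbiased with covariance matrix $V(\bff,\hpi)/n$, where
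\begin{equation}\label{eq:V}
V_{ab}(\bff,\pi)=\Cov\{Y(a),Y(b)\}+\Big\{\frac{I(a=b)}{\pi_a}-1\Big\}\Cov\{Y(a)-f_a(W),\,Y(b)-f_b(W)\}.
\end{equation}
Constant functions give the unadjusted estimator. The true regressions $r_a(W)=\E[Y(a)\mid W]$ give the semiparametric efficiency bound.

G-computation with a canonical GLM is \eqref{eq:oracle} evaluated at the fitted model. Let $\bbeta_0$ solve the population score equation and put $m_a(W)=m(X_{|a}^\top\bbeta_0)$, so that $\E m_a(W)=\mu_a$. For fixed $p$, g-computation and all the debiased estimators of \citet{zlc} have the influence function
\begin{equation}\label{eq:if}
\psi_i^a=\frac{I_{i,a}}{\pi_a}\{Y_i-m_a(W_i)\}+m_a(W_i)-\mu_a,
\end{equation}
where $\pi_a$ is the randomization probability.

\subsection{The least possible bias of a bounded estimator}

Under simple randomization an arm can be empty, and this forces a small bias.

\begin{proposition}\label{prop:floor}
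Under simple randomization with $\mathcal Y=[0,1]$, every estimator of $\mu_a$ with values in $[0,1]$ has worst-case absolute bias at least $(1-\pi_a)^n/2$.
\end{proposition}

\noindent The proof is in Appendix~\ref{app:exact}. The next section shows that empty arms are the only obstruction.

\section{Methodology: Bias Elimination}\label{sec:method}

\subsection{Treatment-specific mean estimation}

We process the participants in order. Let $\P_th=(n-t+1)^{-1}\sum_{j\ge t}h(O_j)$ be the average over those not yet processed. For $t<n$, put
\[
\pi_{t,a}=\frac{\sum_{j\ge t}I_{j,a}}{n-t+1},\qquad \gamma_t=\frac{n-t+1}{n-t},\qquad
c_{t,a}=\gamma_t(I_{t,a}-\pi_{t,a})=I_{t,a}-\frac{\sum_{j>t}I_{j,a}}{n-t}.
\]
Note that $|c_{t,a}|\le1$. The following identity is a form of the Helmert transformation.

\begin{lemma}\label{lem:helmert}
For every function $h$, $\ \sum_{i=1}^nI_{i,a}h(O_i)-n_a\P_1h=\sum_{t<n}c_{t,a}\{h(O_t)-\P_th\}$.
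\end{lemma}

Thus \eqref{eq:oracle} equals $\bar Y_a-n_a^{-1}\sum_{t<n}c_{t,a}\{f_a(W_t)-\P_tf_a\}$. The terms of this sum are martingale differences. They remain so if $f_a$ is refitted at each step, and also if it is shrunk by a factor chosen before that step. We use the shrinkage to enforce the range.

A \emph{prediction rule} is a family of functions $\hm_{t,a}$, $t<n$, determined by $\bn$, $D_1,\dots,D_{t-1}$ and the unordered collection of all $n$ covariate vectors. We require $\E\hm_{t,a}(W_t)^2<\infty$, which truncation can always ensure. Define two \emph{reserves},
\[
R^-_{t,a}=\sum_{s\le t}\big\{(1-\hpi_a)I_{s,a}(Y_s-y_-)-\xi_{s,a}\big\},\qquad
R^+_{t,a}=\sum_{s\le t}\big\{(1-\hpi_a)I_{s,a}(y_+-Y_s)+\xi_{s,a}\big\},
\]
where a reserve is identically $+\infty$ if its endpoint is infinite. The corrections $\xi_{t,a}$ are computed recursively. At step $t<n$, put $b_{t,a}=\min(R^-_{t-1,a},R^+_{t-1,a})$, and let $\lambda_{t,a}$ be the largest $\lambda\in[0,1]$ with
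\[
\lambda\max_{j\ge t}|\hm_{t,a}(W_j)-\P_t\hm_{t,a}|\le b_{t,a}.
\]
Set $g_{t,a}=\lambda_{t,a}(\hm_{t,a}-\P_t\hm_{t,a})$ and $\xi_{t,a}=c_{t,a}\,g_{t,a}(W_t)$, with $\xi_{n,a}=0$. The proposed estimator is
\begin{equation}\label{eq:est}
\hmu_a=\bar Y_a-\frac1{n_a}\sum_{t<n}\xi_{t,a}.
\end{equation}

\begin{theorem}\label{thm:exact}
For every prediction rule and every $n$, the following hold whenever $n_a\ge1$.
\begin{enumerate}
\item[(i)] The estimator has gOB form: $\hmu_a=n^{-1}\{\sum_{i:A_i=a}Y_i+(n-n_a)\hat y_a\}$ for some $\hat y_a\in\mathcal Y$. In particular, $\hmu_a\in\mathcal Y$.
\item[(ii)] $\E[\hmu_a\mid O_1,\dots,O_n,\bn]=\bar Y(a)$, and hence $\E[\hmu_a\mid\bn]=\mu_a$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:exact}. The theorem involves neither $p$ nor the existence of an MLE, and its first identity is design-based. Under complete randomization the bias is zero. Under simple randomization with $\mathcal Y=[0,1]$, set $\hmu_a=1/2$ when $n_a=0$. The bias is then $(1/2-\mu_a)(1-\pi_a)^n$, which attains the bound in Proposition~\ref{prop:floor}.

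\subsection{Variance estimation and inference}

Define the $k\times k$ matrix $\hat\Sigma$ by
\[
\hat\Sigma_{ab}=I(a=b)\frac{s_a^2}{n_a}+\frac1{n_an_b}\sum_{t<n}\big\{\xi_{t,a}\xi_{t,b}-\gamma_tY_t(I_{t,a}\xi_{t,b}+I_{t,b}\xi_{t,a})\big\}.
\]

\begin{theorem}\label{thm:var}
If every $n_a\ge2$, then $\E[\hat\Sigma\mid\bn]=\Cov(\hbmu\mid\bn)$ for every prediction rule.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:var}. Overfitting therefore causes no systematic underestimation of the variance. In the next result, the distribution and the dimension may change with $n$.

\begin{theorem}\label{thm:asym}
Suppose that the following hold for each $a$.
\begin{enumerate}
\item[(a)] $\hpi_a\to\pi_a\in(0,1)$ in probability, and $\mu_a$ stays bounded away from $y_-$ and $y_+$.
\item[(b)] There is a nonrandom function $m_a$ with $\E m_a(W)=\mu_a$ such that $Y(a)^2$ and $m_a(W)^2$ are uniformly integrable in $n$.
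\item[(c)] $\mathcal E_a\coloneqq\sum_{t<n}\P_t(\hm_{t,a}-m_a)^2=o_{\P}(n)$.
\end{enumerate}
Then $\hmu_a-\mu_a=n^{-1}\sum_i\psi_i^a+o_{\P}(n^{-1/2})$ with $\psi_i^a$ as in \eqref{eq:if}, and $n\hat\Sigma-V(\bm m,\pi)=o_{\P}(1)$, where $\bm m=(m_1,\dots,m_k)$. Wald intervals for $\omega^\top\bmu$ are asymptotically valid whenever $\omega^\top V(\bm m,\pi)\omega$ stays bounded away from zero.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:asym}. Condition (c) asks for consistency at no particular rate. We verify it for two simple rules. As in \citet{zlc}, we write pooled and stratified models alike as a single model with regressor $X_i=X_{i|A_i}$ and one coefficient vector.

\begin{proposition}\label{prop:rules}
Assume simple randomization, and let $m_a(W)=m(X_{|a}^\top\bbeta_0)$.
\begin{enumerate}
\item[(i)] Fix the distribution and any GLM. Suppose that estimators $\hat\bbeta_t$ based on $D_1,\dots,D_{t-1}$ converge almost surely to $\bbeta_0$, and that $\E\sup_{\|\bbeta-\bbeta_0\|\le\epsilon}m(X_{|a}^\top\bbeta)^2<\infty$ for some $\epsilon>0$. Let $\hm_{t,a}$ be $0$ for $t\le\sqrt n$, and $m(X_{|a}^\top\hat\bbeta_t)$ truncated at $\pm n$ afterwards. Then (c) holds.
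\item[(ii)] Let $\mathcal Y=[0,1]$ and $m=\expit$. Put $\hat\bbeta_1=\bm0$,
\[
\hat\bbeta_{t+1}=\hat\bbeta_t+(np)^{-1/2}\{Y_t-m(X_t^\top\hat\bbeta_t)\}X_t,
\]
and $\hm_{t,a}=m(X_{|a}^\top\hat\bbeta_t)$. Then
\[
\frac{\E\,\mathcal E_a}{n}\le\frac1{8\pi_a}\Big(\|\bbeta_0\|^2+\frac{\E\|X\|^2}{p}\Big)\sqrt{\frac pn}.
\]
\end{enumerate}
\end{proposition}

\noindent The proof is in Appendix~\ref{app:rules}. Part (i) applies to strongly consistent MLE or Firth fits. It gives the limit distribution of the estimators of \citet{zlc}, with their $O(n^{-3/2})$ bias removed. Part (ii) covers $p=o(n)$ under misspecification when $\|\bbeta_0\|$ and $\E\|X\|^2/p$ are bounded. It needs no lower bound on eigenvalues and is unaffected by separation.

\section{Minimax Excess Variance}\label{sec:opt}

In this section $\mathcal Y=[0,1]$, $1\le p\le n$, and $m$ takes values in $[0,1]$, as for the logistic and probit links. We condition on arm sizes with $\min_a\hpi_a\ge\lpi>0$. All constants depend only on $\lpi$, which also bounds $k$ by $1/\lpi$.

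\subsection{A rule that competes with every working model}

Under misspecification, the best coefficients depend on the contrast of interest. We therefore aggregate over pairs consisting of a contrast and a candidate model.

Let $\mathcal C=\{j/n:j=-n,\dots,n\}$ and $h=\lceil n/p\rceil$. Let $\mathcal B_a$ consist of the zero function and the distinct functions $\lfloor h\,m(X_{|a}^\top\bbeta_a)\rfloor/h$ on $\{W_1,\dots,W_n\}$, as $\bbeta_a$ ranges over $\R^p$. A \emph{candidate} $j$ is a choice of $z_j\in\mathcal C^k$, $\alpha\in\mathcal C^k$ and $\phi_a\in\mathcal B_a$ for each $a$. Its prediction $\bff_j$ has components $\alpha_a+\phi_a\in[-1,2]$. The initial weight $\rho_1$ is the equal mixture of two uniform distributions, one on all candidates and one on the \emph{constant} candidates, for which every $\phi_a=0$.

For $z\in[-1,1]^k$ and $d\in\R^k$, define
\[
G_{t,a}(z,d)=z_a\Big(z_ad_a-\sum_b\pi_{t,b}z_bd_b\Big),\qquad Q_t(z,d)=\sum_a\pi_{t,a}d_aG_{t,a}(z,d).
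\]
Thus $Q_t(z,d)$ is the variance of $z_Ad_A$ when $A$ has distribution $\pi_t$. Let
\[
J_{t,a}=\begin{cases}[0,\min(b_{t,a},1)]&\text{if }R^-_{t-1,a}\le R^+_{t-1,a},\\ [1-\min(b_{t,a},1),1]&\text{otherwise.}\end{cases}
\]
The \emph{aggregated rule} predicts by solving a $k$-dimensional convex quadratic program,
\begin{equation}\label{eq:qp}
\hbm_t(w)\in\operatorname*{arg\,min}_{v\in J_{t,1}\times\dots\times J_{t,k}}\ \sum_j\rho_t(j)\,Q_t\big(z_j,\bff_j(w)-v\big),
\end{equation}
taking the solution of least norm. It then sets $\rho_{t+1}(j)=\rho_t(j)\{1+u_t(j)\}$, where
\[
u_t(j)=\tfrac18\{Y_t-\hm_{t,A_t}(W_t)\}\,G_{t,A_t}\big(z_j,\bff_j(W_t)-\hbm_t(W_t)\big)\in[-\tfrac12,\tfrac12].
\]
This is a prediction rule, so Theorems~\ref{thm:exact} and~\ref{thm:var} apply. Since $J_{t,a}$ has length at most $b_{t,a}$, we always have $\lambda_{t,a}=1$.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for every distribution of $(W,\bY)$ and all $\bbeta_1,\dots,\bbeta_k\in\R^p$, the estimator \eqref{eq:est} with the aggregated rule satisfies
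\begin{equation}\label{eq:main}
\Cov(\hbmu\mid\bn)\preceq\frac{V(\bm m_{\bbeta},\hpi)}{n}+C\,\frac{p\log(en/p)}{n^2}\,\mathrm{Id}.
\end{equation}
The same estimator also satisfies
\begin{equation}\label{eq:noharm}
\Cov(\hbmu\mid\bn)\preceq\Cov\{(\bar Y_1,\dots,\bar Y_k)\mid\bn\}+C\,\frac{\log(en)}{n^2}\,\mathrm{Id}.
\end{equation}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:upper}. The covariates need not have any moments, the model may be wrong, and events may be arbitrarily rare. When $p=o(n)$, \eqref{eq:main} says that one bounded unbiased estimator is, to first order and for every contrast, at least as precise as every pooled or stratified oracle adjustment. This includes the oracle at $\bbeta_0$, which is the one that g-computation imitates. Inequality \eqref{eq:noharm} protects against loss of precision even when $p$ is of order $n$.

\begin{corollary}\label{cor:eff}
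Suppose that the working model is correctly specified, that $p=o(n)$, and that condition (a) of Theorem~\ref{thm:asym} holds. Then the conclusions of that theorem hold for the aggregated rule with $m_a=r_a$. In particular, $\hbmu$ is asymptotically efficient.
\end{corollary}

\begin{remark}
The dependence on the order of the participants can be removed by averaging $\hbmu$ over all orders, or reduced by averaging over several random ones, as in \citet{murthy}. By convexity, Theorems~\ref{thm:exact} and~\ref{thm:upper} hold for the average.
\end{remark}

\subsection{A matching lower bound}

Consider the stratified logistic model with $X_{|a}=(1,W^\top)^\top$ and $W\in\R^{p-1}$.

\begin{theorem}\label{thm:lower}
There are constants $c>0$, $n_0$ and $p_0$ such that the following hold for every estimator $T$ of $\mu_a$, whether or not it is unbiased or bounded.
\begin{enumerate}
\item[(i)] If $n\ge n_0$ and $3\le p\le n$, there are a distribution with binary outcomes and coefficients $\bbeta$ such that
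\[
\E[(T-\mu_a)^2\mid\bn]\ge\frac{V_{aa}(\bm m_{\bbeta},\hpi)}n+c\,\frac{p\log(en/p)}{n^2}.
\]
\item[(ii)] If $p_0\le p\le n$, there is a distribution with binary outcomes for which the working model is correct and
\[
\E[(T-\mu_a)^2\mid\bn]\ge\frac{V_{aa}(\bm r,\hpi)}n+c\,\frac{p}{n^2}.
\]
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:lower}. Together with Theorem~\ref{thm:upper}, part (i) shows that the minimax excess mean squared error over the oracle logistic adjustments has exact order $p\log(en/p)/n^2$. The order is the same for all estimators as for bounded unbiased ones. Part (ii) shows that the condition $p=o(n)$ cannot be relaxed, even for a correct model.

\section{Discussion}\label{sec:disc}

The bias of a bounded covariate-adjusted estimator can be removed completely, for any working model and dimension. Doing so preserves the limit distribution of g-computation and is compatible with the optimal excess variance.

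Some limitations remain. The aggregated rule has $(en/p)^{O(p)}$ candidates, so it is not practical for large $p$. The rule in Proposition~\ref{prop:rules}(ii) runs in polynomial time, but we do not prove \eqref{eq:main} for it. Under misspecification we bound the covariance of the aggregated estimator without claiming a normal limit. Under correct specification, our upper and lower bounds differ by the factor $\log(en/p)$. The matrix $\hat\Sigma$ need not be positive semidefinite in small samples, and nonlinear functions of $\hbmu$, such as risk ratios, are not exactly unbiased. Covariate-adaptive designs are not treated. Finally, the constants are not optimized, and we report no numerical study.

\appendix
\section{Main Proofs}\label{app}

Let $\F_t$ be generated by $\bn$, the unordered collection of $O_1,\dots,O_n$, and $(O_s,A_s)_{s\le t}$. Write $\E_0=\E[\,\cdot\mid\F_0]$. Exchangeability gives the following fact, which we use throughout.
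\begin{quote}
Given $\F_{t-1}$, the variables $O_t$ and $A_t$ are independent, $O_t$ has distribution $\P_t$, and $A_t$ has distribution $\pi_t$.
\end{quote}
The quantities $\P_t$, $\pi_t$, $\hm_{t,a}$, $\lambda_{t,a}$ and $g_{t,a}$ are $\F_{t-1}$-measurable. Sums over $t$ run from $1$ to $n-1$ unless stated otherwise.

\subsection{Proofs of Proposition~\ref{prop:floor}, Lemma~\ref{lem:helmert} and Theorem~\ref{thm:exact}}\label{app:exact}

For Proposition~\ref{prop:floor}, take two distributions that differ only in that $Y(a)\equiv0$ under the first and $Y(a)\equiv1$ under the second. On $\{n_a=0\}$ the data have the same law under both. The absolute biases of an estimator $T\in[0,1]$ are therefore at least $\E[T\,I(n_a=0)]$ and $\E[(1-T)I(n_a=0)]$. These sum to $(1-\pi_a)^n$.

For Lemma~\ref{lem:helmert}, let $S_t=\sum_{j\ge t}I_{j,a}\{h(O_j)-\P_th\}$, so that $S_1$ is the left side and $S_n=0$. Since $\P_{t+1}h-\P_th=-\{h(O_t)-\P_th\}/(n-t)$,
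\[
S_t-S_{t+1}=I_{t,a}\{h(O_t)-\P_th\}+(\P_{t+1}h-\P_th)\sum_{j>t}I_{j,a}=c_{t,a}\{h(O_t)-\P_th\}.
\]
Summing over $t$ proves the identity.

For Theorem~\ref{thm:exact}(i), note that $|\xi_{t,a}|\le b_{t,a}$. Both reserves therefore stay nonnegative, by induction. For finite endpoints,
\[
\hmu_a-\{\hpi_a\bar Y_a+(1-\hpi_a)y_-\}=\frac{R^-_{n,a}}{n_a}\ge0,\qquad
\{\hpi_a\bar Y_a+(1-\hpi_a)y_+\}-\hmu_a=\frac{R^+_{n,a}}{n_a}\ge0.
\]
This is the claim when $n_a<n$. When $n_a=n$, every $c_{t,a}$ vanishes and $\hmu_a=\bar Y_a$.

For (ii), condition on $O_1,\dots,O_n$ and $\bn$. Then $\bar Y_a$ has mean $\bar Y(a)$. Given also $A_1,\dots,A_{t-1}$, the number $g_{t,a}(W_t)$ is fixed and $c_{t,a}$ has mean zero. Hence each $\xi_{t,a}$ has conditional mean zero. It is integrable because $\E\xi_{t,a}^2\le\E\hm_{t,a}(W_t)^2$. \qed

\subsection{Proof of Theorem~\ref{thm:var}}\label{app:var}

All moments are conditional on $\bn$. Put $M_a=\sum_t\xi_{t,a}$. The arm means are uncorrelated, and $s_a^2/n_a$ is unbiased for $\Var(\bar Y_a)$. Orthogonality of martingale differences gives $\E M_aM_b=\sum_t\E\,\xi_{t,a}\xi_{t,b}$.

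For the cross terms, $\bar Y(a)$ is $\F_0$-measurable and $\E_0M_b=0$. Lemma~\ref{lem:helmert} then gives
\[
n_a\Cov(\bar Y_a,M_b)=n_a\E[\{\bar Y_a-\bar Y(a)\}M_b]=\sum_t\E\big[c_{t,a}\{Y_t(a)-\P_tY(a)\}\xi_{t,b}\big].
\]
Since $\P_tg_{t,b}=0$, the conditional mean of the $t$th term given $\F_{t-1}$ is
\[
\gamma_t^2\,\pi_{t,a}\{I(a=b)-\pi_{t,b}\}\,\P_t[Y(a)g_{t,b}]=\E[\gamma_tY_tI_{t,a}\xi_{t,b}\mid\F_{t-1}].
\]
Expanding $\Cov(\bar Y_a-M_a/n_a,\bar Y_b-M_b/n_b)$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:asym}}\label{app:asym}

We use a standard stopping argument. Let $\zeta_t$ be martingale differences with $\E[\zeta_t^2\mid\F_{t-1}]\le v_t$, where $v_t$ is $\F_{t-1}$-measurable. Multiply $\zeta_t$ by $I(v_1+\dots+v_t\le y)$ and apply the inequalities of Kolmogorov and Markov. For all $x,y>0$ this gives
\begin{equation}\label{eq:leng}
\max\Big[\pr\Big\{\max_t\Big(\sum_{s\le t}\zeta_s\Big)^2>x\Big\},\ \pr\Big\{\sum_t\zeta_t^2>x\Big\}\Big]\le\frac yx+\pr\Big\{\sum_tv_t>y\Big\}.
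\end{equation}

\paragraph{The shrinkage is negligible.}
Fix $a$ and $\epsilon\in(0,1)$. We have $\E[\xi_{t,a}^2\mid\F_{t-1}]\le\P_t\hm_{t,a}^2$, and these bounds sum to $O_{\P}(n)$ by (b) and (c). Hence $\max_t|\sum_{s\le t}\xi_{s,a}|=O_{\P}(\sqrt n)$.

If $y_-$ is finite, the sums $\sum_{s\le t}I_{s,a}(Y_s-y_-)$ are nondecreasing in $t$. At $t=\lfloor\epsilon n\rfloor$ they equal $\epsilon n\pi_a(\mu_a-y_-)\{1+o_{\P}(1)\}$. The same reasoning applies to $y_+$. By (a), there is $c>0$ such that $b_{t,a}\ge c\epsilon n$ for all $t>\epsilon n+1$, with probability tending to one. On the other hand,
\[
\max_t\max_{j\ge t}|\hm_{t,a}(W_j)|\le\max_j|m_a(W_j)|+(n\mathcal E_a)^{1/2}=o_{\P}(n).
\]
So $\lambda_{t,a}=1$ for all $t>\epsilon n+1$, with probability tending to one. On this event,
\[
\sum_t\P_t(\lambda_{t,a}\hm_{t,a}-m_a)^2\le2\mathcal E_a+2\sum_{t\le\epsilon n+1}\P_tm_a^2.
\]
The last sum has mean at most $(\epsilon n+1)\E m_a^2$. As $\epsilon$ is arbitrary, the left side is $o_{\P}(n)$.

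\paragraph{Linearization.}
Let $\xi^*_{t,a}=c_{t,a}\{m_a(W_t)-\P_tm_a\}$. The martingale difference $\xi_{t,a}-\xi^*_{t,a}$ has conditional variance at most $\P_t(\lambda_{t,a}\hm_{t,a}-m_a)^2$. By \eqref{eq:leng},
\[
\sum_t(\xi_{t,a}-\xi^*_{t,a})=o_{\P}(\sqrt n),\qquad\sum_t(\xi_{t,a}-\xi^*_{t,a})^2=o_{\P}(n).
\]
By Lemma~\ref{lem:helmert}, $\hmu_a$ differs from \eqref{eq:oracle} with $f_a=m_a$ by $o_{\P}(n^{-1/2})$. Since $\sum_iI_{i,a}\{Y_i-m_a(W_i)\}=O_{\P}(\sqrt n)$, we may replace $n_a$ there by $n\pi_a$. This gives the expansion.

\paragraph{Inference.}
Let $\xi^\circ_{t,a}=(I_{t,a}-\pi_a)\{m_a(W_t)-\mu_a\}$ and $\bar I_t=(n-t)^{-1}\sum_{j>t}I_{j,a}$. Then
\[
\xi^*_{t,a}-\xi^\circ_{t,a}=c_{t,a}(\mu_a-\P_tm_a)+(\pi_a-\bar I_t)\{m_a(W_t)-\mu_a\}.
\]
Both $\E(\P_tm_a-\mu_a)^2$ and $\E[(\bar I_t-\hpi_a)^2\mid\bn]$ are $O\{1/(n-t)\}$, and the assignments are independent of the covariates. Hence $\sum_t(\xi_{t,a}-\xi^\circ_{t,a})^2=o_{\P}(n)$. Also $\sum_t(\gamma_t-1)^2Y_t^2=O_{\P}(1)$.

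By the Cauchy--Schwarz inequality, replacing $\xi$ by $\xi^\circ$ and $\gamma_t$ by $1$ changes $n\hat\Sigma$ by $o_{\P}(1)$. Given the assignments, the new summands are independent and uniformly integrable. The law of large numbers shows that $n\hat\Sigma_{ab}$ equals, up to $o_{\P}(1)$,
\[
I(a=b)\frac{\Var\,Y(a)}{\pi_a}+\Big\{\frac{I(a=b)}{\pi_a}-1\Big\}\big[\Cov(m_a,m_b)-\Cov\{Y(a),m_b\}-\Cov\{Y(b),m_a\}\big].
\]
This is $V_{ab}(\bm m,\pi)$. Finally, given the assignments, the vectors $(\psi_i^a)_a$ are independent with mean zero, and their average covariance is $V(\bm m,\pi)+o_{\P}(1)$. Condition (b) implies Lindeberg's condition, which yields the claim about Wald intervals. \qed

\subsection{Proof of Proposition~\ref{prop:rules}}\label{app:rules}

(i) Let $F_\epsilon(W)=\sup_{\|\bbeta-\bbeta_0\|\le\epsilon}\{m(X_{|a}^\top\bbeta)-m_a(W)\}^2$. With probability tending to one, $\|\hat\bbeta_t-\bbeta_0\|\le\epsilon$ for all $t>\sqrt n$. On this event,
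\[
\mathcal E_a\le\sum_{t\le\sqrt n}\P_tm_a^2+2\sum_t\P_t\{F_\epsilon+m_a^2I(|m_a|>n)\}.
\]
The right side has mean at most $2n\E F_\epsilon+o(n)$. By dominated convergence, $\E F_\epsilon\to0$ as $\epsilon\to0$.

(ii) This is the argument of \citet{kakade}, applied to single observations. Let $\eta=(np)^{-1/2}$ and $d_t=m(X_t^\top\hat\bbeta_t)-m(X_t^\top\bbeta_0)$. Since $m$ is increasing and $\frac14$-Lipschitz, $d_tX_t^\top(\hat\bbeta_t-\bbeta_0)\ge4d_t^2$. The score at $\bbeta_0$ has mean zero, and $D_t$ is independent of $\hat\bbeta_t$. Therefore
\[
\E\|\hat\bbeta_{t+1}-\bbeta_0\|^2\le\E\|\hat\bbeta_t-\bbeta_0\|^2-8\eta\,\E d_t^2+\eta^2\,\E\|X\|^2.
\]
Sum over $t$, and use $\E\,\P_t(\hm_{t,a}-m_a)^2\le\E d_t^2/\pi_a$. \qed

\subsection{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:eff}}\label{app:upper}

The constant $C$ may change from line to line. We write $\hbm_t$ for $\hbm_t(W_t)$ and $\iota_a$ for the $a$th unit vector. Note that $\log(en)\le p\log(en/p)\le n$. For $\|z\|_\infty\le1$, we have
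\begin{equation}\label{eq:G}
\frac{\partial Q_t}{\partial d_a}=2\pi_{t,a}G_{t,a},\qquad|G_{t,a}(z,d)|\le2\|d\|_\infty,\qquad\sum_a\pi_{t,a}G_{t,a}(z,d)^2\le Q_t(z,d).
\end{equation}
In particular, $Q_t(z,\cdot)$ is $8$-Lipschitz on $[-2,2]^k$ in the supremum norm.

\paragraph{Step 1: counting the candidates.}
The rounded working function is determined by the $nh$ indicators $I\{m(X_{i|a}^\top\bbeta_a)\ge l/h\}$, with $i\le n$ and $l\le h$. Each is constant or has the form $I(x^\top\bbeta_a\ge\theta)$. This family of classifiers of $(x,\theta)$ has Vapnik--Chervonenkis dimension at most $p$. By the lemma of \citet{sauer}, it produces at most $(enh/p)^p\le(en/p)^{2p}$ patterns. Writing $\Gamma(j)=\log\{1/\rho_1(j)\}$, we obtain
\begin{equation}\label{eq:prior}
\Gamma(j)\le Cp\log(en/p)\ \text{ for all }j,\qquad\Gamma(j)\le\Gamma_0\coloneqq C\log(en)\ \text{ for constant }j.
\end{equation}

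\paragraph{Step 2: a regret inequality.}
Let $\delta_t$ be the distance from $Y_t$ to $J_{t,A_t}$, and let $\bar\delta=\E_0\sum_t\delta_t\le n$. We claim that, for every $\F_0$-measurable candidate $j$ with contrast $z$ and prediction $\bff$, and every stopping time $\sigma\le n-1$,
\begin{equation}\label{eq:regret}
\E_0\sum_{t\le\sigma}\Big\{Q_t(z,\bY_t-\hbm_t)+\frac34Q_t(z,\bff(W_t)-\hbm_t)\Big\}\le\E_0\sum_{t\le\sigma}Q_t(z,\bY_t-\bff(W_t))+16\Gamma(j)+8\bar\delta.
\end{equation}

Let $a=A_t$, so that $\pi_{t,a}>0$. The first-order condition for \eqref{eq:qp} gives
\[
\{y-\hm_{t,a}(W_t)\}\sum_{j'}\rho_t(j')\,G_{t,a}\big(z_{j'},\bff_{j'}(W_t)-\hbm_t\big)\le0\qquad\text{for all }y\in J_{t,a}.
\]
Take $y$ to be the point of $J_{t,a}$ nearest to $Y_t$, and use $|G_{t,a}|\le4$. This yields $\sum_{j'}\rho_t(j')u_t(j')\le\frac12\delta_t\sum_{j'}\rho_t(j')$. The total weight thus never exceeds $\exp(\frac12\sum_t\delta_t)$. Since $\log(1+u)\ge u-u^2$ for $u\ge-\frac12$, on every sample path
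\begin{equation}\label{eq:path}
\sum_{t\le\sigma}\{u_t(j)-u_t(j)^2\}\le\Gamma(j)+\frac12\sum_t\delta_t.
\end{equation}

Put $e=\bY_t-\hbm_t$ and $d=\bff(W_t)-\hbm_t$. Condition on $\F_{t-1}$ and $O_t$, so that only $A_t$ is random. By \eqref{eq:G},
\begin{align*}
16\,\E[u_t(j)-u_t(j)^2\mid\F_{t-1},O_t]&\ge2\sum_a\pi_{t,a}e_aG_{t,a}(z,d)-\tfrac14Q_t(z,d)\\
&=Q_t(z,e)-Q_t(z,e-d)+\tfrac34Q_t(z,d).
\end{align*}
The equality holds because $\sum_a\pi_{t,a}e_aG_{t,a}(z,d)$ is the symmetric bilinear form of $Q_t(z,\cdot)$. Since $\{t\le\sigma\}\in\F_{t-1}$, taking expectations in \eqref{eq:path} proves \eqref{eq:regret}.

\paragraph{Step 3: the cost of boundedness.}
We show that $\bar\delta\le C\log(en)$. By the definition of $J_{t,a}$,
\begin{equation}\label{eq:delta}
\delta_t\le\sum_aI_{t,a}\big\{Y_t\,I(R^-_{t-1,a}<1)+(1-Y_t)\,I(R^+_{t-1,a}<1)\big\}.
\end{equation}
Fix $a$ and consider the term with $R^-$. Put $S_t=\sum_{s\le t}I_{s,a}Y_s$ and $M_t=\sum_{s\le t}\xi_{s,a}$, so that $R^-_{t,a}=(1-\hpi_a)S_t-M_t$. Let $\tau$ be the last $t\in\{0,\dots,n-1\}$ with $R^-_{t,a}<1$. Then
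\[
\sum_tI_{t,a}Y_t\,I(R^-_{t-1,a}<1)\le S_\tau+1,\qquad M_\tau>\lpi S_\tau-1.
\]

For $x\ge2/\lpi$, let $\sigma$ be the first $t\le n-1$ with $S_t\ge2x$, or $n-1$ if there is none. This is a stopping time, and $S_\sigma\le3x$. If $x\le S_\tau<2x$, then $\tau\le\sigma$, and so $\max_{t\le\sigma}M_t\ge\lpi x/2$.

Since $\gamma_t\le2$ and $Q_t(\iota_a,d)=\pi_{t,a}(1-\pi_{t,a})d_a^2$, we have $\E_0M_\sigma^2\le4\,\E_0\sum_{t\le\sigma}Q_t(\iota_a,\hbm_t)$. Apply \eqref{eq:regret} with $z=\iota_a$ and $\bff=\bm0$. The sum on its right side has mean at most $\E_0\sum_{t\le\sigma}\pi_{t,a}Y_t(a)=\E_0S_\sigma\le3x$. Therefore
\[
\E_0M_\sigma^2\le\tfrac{16}3(3x+16\Gamma_0+8\bar\delta).
\]
Kolmogorov's inequality now gives $\pr(x\le S_\tau<2x\mid\F_0)\le C_1(x+\Gamma_0+\bar\delta)/x^2$, where $C_1$ depends only on $\lpi$. Take any $x_0\ge2/\lpi$ and sum over $x=x_0,2x_0,4x_0,\dots$ up to $n$:
\[
\E_0S_\tau\le x_0+2C_1\log_2(2n)+4C_1(\Gamma_0+\bar\delta)/x_0.
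\]

The term with $R^+$ obeys the same bound. To see this, replace $Y$, $\hm$ and $M$ by $1-Y$, $1-\hm$ and $-M$, and use the candidate $\bff=\bm1$. Choose $x_0=\max(2/\lpi,16kC_1)$ and add the $2k$ bounds in \eqref{eq:delta}. This gives $\bar\delta\le C\log(en)+(\Gamma_0+\bar\delta)/2$, and hence $\bar\delta\le C\log(en)$.

\paragraph{Step 4: the covariance bound.}
Take $z\in\mathcal C^k$ and $\omega_a=\hpi_az_a$. Let $\bm e_t(O)=\bY-\hbm_t(W)$. By Lemma~\ref{lem:helmert} and $\lambda_{t,a}=1$,
\[
n\sum_a\omega_a\{\hmu_a-\bar Y(a)\}=\sum_t\gamma_t\sum_a(I_{t,a}-\pi_{t,a})z_a\{e_{t,a}(O_t)-\P_te_{t,a}\}.
\]
The $t$th term is a martingale difference with conditional variance
\[
\gamma_t^2\,\P_tQ_t(z,\bm e_t-\P_t\bm e_t)\le\gamma_t^2\,\P_tQ_t(z,\bm e_t).
\]
Moreover, $Q_t(z,\bm e_t)\le1$ and $\gamma_t^2\le1+3/(n-t)$. Consequently,
\begin{equation}\label{eq:condvar}
n^2\Var(\omega^\top\hbmu\mid\F_0)\le\E_0\sum_tQ_t(z,\bY_t-\hbm_t)+3\log(en).
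\end{equation}

Fix $\bbeta$, and let $\bff^*=\bm m_{\bbeta}+\bmu-\E\bm m_{\bbeta}(W)$. Some candidate with contrast $z$ has a prediction within $2p/n$ of $\bff^*$ at all the $W_i$. Apply \eqref{eq:regret} to it with $\sigma=n-1$. By \eqref{eq:prior}, Step 3 and the Lipschitz property of $Q_t$,
\begin{equation}\label{eq:compare}
\E_0\sum_tQ_t(z,\bY_t-\hbm_t)\le\E_0\sum_tQ_t(z,\bY_t-\bff^*(W_t))+Cp\log(en/p).
\end{equation}
A variance is a concave function of the underlying distribution. Given $\bn$, the vector $\pi_t$ has mean $\hpi=\pi_1$ and is independent of $O_t$. Thus each summand on the right has mean at most $\E[Q_1(z,\bY-\bff^*(W))\mid\bn]$ given $\bn$.

By Theorem~\ref{thm:exact}, $\E_0\hmu_a=\bar Y(a)$. Combining \eqref{eq:condvar} and \eqref{eq:compare} with the law of total variance gives
\[
\Var(\omega^\top\hbmu\mid\bn)\le\frac{\Var(\omega^\top\bY)+\E[Q_1(z,\bY-\bff^*(W))\mid\bn]}n+C\frac{p\log(en/p)}{n^2}.
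\]
By \eqref{eq:V}, the numerator of the first term is $\omega^\top V(\bm m_{\bbeta},\hpi)\,\omega$.

Taking $z=\iota_a$ shows that all entries of $\Cov(\hbmu\mid\bn)$ are $O(1/n)$, and the same is true of $V/n$. Moving $z$ to the nearest grid point therefore changes the two quadratic forms by $O(n^{-2})$. So the bound holds for all $z\in[-1,1]^k$, and hence for all $\omega$ with $\|\omega\|\le\lpi$. Rescaling proves \eqref{eq:main}.

For \eqref{eq:noharm}, repeat this step with $\bff^*=\bmu$. A constant candidate lies within $1/n$ of it, so the remainder in \eqref{eq:compare} becomes $C\log(en)$. \qed

\paragraph{Proof of Corollary~\ref{cor:eff}.}
Conditions (a) and (b) of Theorem~\ref{thm:asym} hold with $m_a=r_a$, so it suffices to verify (c). Work on the event $\min_a\hpi_a\ge\lpi\coloneqq\frac12\min_a\pi_a$, whose probability tends to one.

Use \eqref{eq:compare} with $z=\iota_a$ and $\bff^*=\bm r$. Given all covariates, all assignments and the earlier outcomes, $Y_t(a)$ has mean $r_a(W_t)$. It follows that
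\[
\sum_t\E\big[\pi_{t,a}(1-\pi_{t,a})\,\P_t(\hm_{t,a}-r_a)^2\mid\bn\big]\le Cp\log(en/p).
\]
Since $\E[|\pi_{t,a}-\hpi_a|\mid\bn]\le(n-t+1)^{-1/2}$, we conclude that
\[
\hpi_a(1-\hpi_a)\,\E[\mathcal E_a\mid\bn]\le Cp\log(en/p)+2\sqrt n=o(n).\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Everything is conditional on $\bn$. Fix an integer $L_0$ with $3L_0^{-1/8}\le\lpi/2$. Suppose that integers $q\ge1$ and $L\ge L_0$, and a number $\epsilon\in(0,1]$, satisfy
\begin{equation}\label{eq:cond}
\nu\coloneqq\frac{n_a}{qL}\ge1,\qquad\nu\epsilon^2\le\tfrac12\log L.
\end{equation}
We choose them at the end.

Let $W$ be uniform on $qL$ points, called cells, which are divided into $q$ blocks of size $L$. Draw one cell $S_l$ uniformly from each block $l$, independently, and put $S=\{S_1,\dots,S_q\}$. Independently, draw $\theta$ from the density $\frac{15}{16}(1-\theta^2)^2$ on $[-1,1]$, whose Fisher information is $10$. Given $(\theta,S)$, let $Y(a)$ be binary with regression
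\[
r(w)=\expit\{\theta+\epsilon I(w\in S)\}.
\]
The outcomes in the other arms are independent fair coins.

Write $r_0=\expit(\theta)$ and $\Delta=\expit(\theta+\epsilon)-r_0$, so that $\epsilon/10\le\Delta\le\epsilon/4$. Let $v(\theta)$ be the average of $r(1-r)$ over the cells. Neither $v$ nor $\mu_a$ depends on $S$, and $\mathrm d\mu_a/\mathrm d\theta=v(\theta)$. By \eqref{eq:V},
\begin{equation}\label{eq:bench}
\frac{V_{aa}(\bm r,\hpi)}n=\frac v{n_a}+\frac{\Var\,r(W)}n\le\frac v{n_a}+\frac{\Delta^2}{Ln}.
\end{equation}

\paragraph{Step 1: the data reveal little about $S$.}
Fix $\theta$ and a block $l$. Let $N_w$ be the number of participants in arm $a$ and cell $w$, and put $Z_w=N_w-\nu$. These counts are multinomial, so
\[
\E Z_w^2=\nu\{1-1/(qL)\},\qquad\E Z_w^4\le\nu+3\nu^2\le4\nu^2,\qquad\E Z_wZ_{w'}\le0\quad(w\ne w').
\]
Let $\E_*$ denote expectation when all arm-$a$ outcomes in block $l$ have mean $r_0$. Let $\Lambda_w$ be the likelihood ratio of the outcomes in cell $w$ for mean $r_0+\Delta$ against mean $r_0$. Given the covariates and assignments, the $\Lambda_w$ are independent under $\E_*$. They have mean $1$ and second moment $(1+\chi)^{N_w}$, where $\chi=\Delta^2/\{r_0(1-r_0)\}\le\epsilon^2/3$.

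With sums over the block, put $\bar\Lambda=L^{-1}\sum_w\Lambda_w$ and $U=L^{-1}\sum_wZ_w\Lambda_w$. Given $\theta$ and the data, the $S_l$ are independent, and $\pr(S_l=w)$ is proportional to $\Lambda_w$. The posterior mean of $Z_{S_l}$ is therefore $H=U/\bar\Lambda$.

We have $\E(1+\chi)^{2N_w}\le\exp\{\nu(2\chi+\chi^2)\}\le\exp(\nu\epsilon^2)\le L^{1/2}$. Dropping the nonpositive cross terms and using the Cauchy--Schwarz inequality gives
\[
\E_*U^2\le L^{-1}\E[Z_w^2(1+\chi)^{N_w}]\le2\nu L^{-3/4}.
\]
Also $\E_*H^2\le\E\max_wZ_w^2\le(4\nu^2L)^{1/2}$. Under the mixture over $S$, it follows that
\[
\E H^2=\E_*[\bar\Lambda H^2]=\E_*[UH]\le2\nu L^{-1/8}.
\]
Since $S_l$ is independent of the counts, we obtain
\begin{equation}\label{eq:postvar}
\E\Var(N_{S_l}\mid\theta,\text{data})=\E Z_w^2-\E H^2\ge\nu(1-3L^{-1/8}).
\end{equation}

\paragraph{Step 2: the loss of information.}
If $S$ is known, the score for $\theta$ is $\sum_iI_{i,a}(Y_i-r_0)-\Delta\sum_lN_{S_l}$, and its variance is $n_av$. The score of the mixture over $S$ is its conditional mean given the data. By \eqref{eq:postvar} and posterior independence, the Fisher information of the mixture satisfies
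\[
\mathcal I(\theta)\le n_av(\theta)-\Delta^2q\nu(1-3L^{-1/8}).
\]
Let a bar denote the average over the prior of $\theta$, and put $K=\overline{\Delta^2}q\nu(1-3L^{-1/8})$. The van Trees inequality \citep{gill} bounds the Bayes risk of any estimator of $\mu_a(\theta)$ below by $(\overline{\mathrm d\mu_a/\mathrm d\theta})^2/(\bar{\mathcal I}+10)$. The Bayes risk of $T$ is thus at least
\[
\frac{\bar v^2}{n_a\bar v-K+10}\ge\frac{\bar v}{n_a}+\frac{K-10}{n_a^2}.
\]
Subtract the prior average of \eqref{eq:bench}, noting that $1/(Ln)=q\nu\hpi_a/n_a^2$ and $1-\hpi_a-3L^{-1/8}\ge\lpi/2$. We conclude that, for some $(\theta,S)$,
\begin{equation}\label{eq:gap}
\E(T-\mu_a)^2-\frac{V_{aa}(\bm r,\hpi)}n\ge\frac1{n_a^2}\Big(\frac{\lpi}{200}\,\epsilon^2q\nu-10\Big).
\end{equation}

\paragraph{Step 3: proof of (i).}
Let $M_0\ge e/\lpi$ be a large constant, and take $n_0\ge M_0/\lpi$. Put
\[
\epsilon=1,\qquad q=\min\{\lfloor(p-1)/2\rfloor,\lfloor n_a/M_0\rfloor\},\qquad M=n_a/q\ge M_0,\qquad L=\lceil4M/\log M\rceil.
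\]
If $M_0$ is large enough, then $L\ge\max(L_0,\sqrt M)$ and $1\le\frac18\log M\le\nu\le\frac14\log M$. So \eqref{eq:cond} holds.

Moreover, $q$ is at least a constant multiple of $p$, and $M^2\ge M_0\lpi n/p\ge en/p$. Hence $q\nu$ is at least a constant multiple of $p\log(en/p)$. This is at least $\log(en)$, so it absorbs the constant $10$ in \eqref{eq:gap} when $n_0$ is large.

It remains to approximate the benchmark within the working model. Number the cells $w=1,\dots,qL$, and give cell $w$ the covariate vector $(w,w^2,\dots,w^{p-1})$. Since $2q\le p-1$, the model contains
\[
\expit\Big\{\mathrm{logit}(\Delta)-\kappa\prod_{l=1}^q(w-S_l)^2\Big\}\qquad\text{for every }\kappa>0.
\]
As $\kappa\to\infty$, these functions converge on the cells to $\Delta I(w\in S)=r(w)-r_0$. Adding a constant to $f_a$ does not change \eqref{eq:V}. So $V_{aa}(\bm m_{\bbeta},\hpi)\to V_{aa}(\bm r,\hpi)$, and (i) follows after halving the constant.

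\paragraph{Step 4: proof of (ii).}
Take $L=L_0$, $q=\lfloor\min(p,n_a)/L_0\rfloor$ and $\epsilon=\nu^{-1/2}$. For $p_0$ large, $q\ge\lpi p/(2L_0)\ge1$ and \eqref{eq:cond} holds. Since $qL\le p$, we can code the cells by dummy variables. The logistic model is then correct in every arm. Finally, $\epsilon^2q\nu=q$, so \eqref{eq:gap} gives (ii) when $p_0$ is large enough. \qed

\end{document}
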